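\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[text={16.5cm,22.5cm}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity of holomorphic level sets]{Convexity of holomorphic level sets\\ in one and several variables}
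\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ denote the Kobayashi distance. We prove that for a holomorphic map $f$ of the unit disk into a quotient of a complex ball, $U=\cosh k(f(\cdot),w_0)$ satisfies $U''\le U$ along every geodesic. This leads to a characterization of the pairs $(\Phi,\mu)$ for which the set $\{\Phi(k(z,z_0))-\Phi(k(f(z),w_0))<\mu\}$ is always hyperbolically convex. Essentially only $\Phi=\log\cosh$ works for all $\mu$. We extend the convexity theorems of Solynin and of Efraimidis and Gumenyuk to Riemann surfaces and to the polydisk. We also show that for maps $X\to Y$ between bounded convex domains, Solynin's theorem holds in its strong form if and only if $X$ is a disk and $Y$ is a ball, up to biholomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Confirming a conjecture of Mej\'{\i}a and Pommerenke~\cite{MP}, Solynin~\cite{Sol} showed that the set $\{|f(z)|>|z|\}$ is hyperbolically convex whenever $f$ is a holomorphic self-map of the unit disk~$\D$. Efraimidis and Gumenyuk~\cite{EG} placed this set in two families. For a holomorphic map $f:X\to Y$ between hyperbolic complex manifolds and base points $z_0\in X$, $w_0\in Y$, these families read
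\begin{align*}
\cD_\mu(f)&:=\{z\in X\colon k_X(z,z_0)-k_Y(f(z),w_0)<\mu\},\\
\Omega_\lambda(f)&:=\big\{z\in X\colon 1+\cosh k_X(z,z_0)<\lambda\big(1+\cosh k_Y(f(z),w_0)\big)\big\},
\end{align*}
where $k$ is the Kobayashi distance. For $X=Y=\D$ and $z_0=w_0=0$, the second set is $\{1-|f(z)|^2<\lambda(1-|z|^2)\}$. The main result of \cite{EG} is the following.

\smallskip\noindent\textit{Let $X=Y=\D$. The set $\cD_\mu(f)$ is hyperbolically convex for all $f$ exactly when $\mu\le0$, and $\Omega_\lambda(f)$ is hyperbolically convex for all $f$ exactly when $\lambda\ge1$.}
\smallskip

Iancu and Nechita~\cite{IN} later obtained sharp bounds for the hyperbolic curvature of $\partial\Omega_\lambda(f)$. All these results concern self-maps of the disk and these two families. In \cite[Section~5]{EG} it is asked which other level sets are convex, and what happens in multiply connected domains and in several variables. These questions are the subject of the present paper.

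Our starting point is that $U=\cosh k_Y(f(\cdot),w_0)$ satisfies $U''\le U$ along the geodesics of~$\D$, for every manifold $Y$ covered by a ball. This extends the theorem above to all such targets. It also shows that convexity of a level set need only be tested on automorphisms. In this way we characterize the increasing functions $\Phi$ and the numbers $\mu$ for which
$$
\cD_{\Phi,\mu}(f):=\big\{z\in\D\colon\Phi\big(k_\D(z,z_0)\big)-\Phi\big(k_Y(f(z),w_0)\big)<\mu\big\}
$$
is always convex, solving \cite[Problem~5.4]{EG}. While each of the two known families is convex on only half of its parameter range, we find that

\smallskip\noindent\textit{the set $\{\cosh k_\D(z,z_0)<\lambda\cosh k_Y(f(z),w_0)\}$ is hyperbolically convex for every $\lambda>0$, and up to affine changes $\log\cosh$ is the only $\Phi$ that works for all $\mu$ near~$0$.}
\smallskip

For other source manifolds, geodesics need not be unique and several notions of convexity arise. On Riemann surfaces we determine which of them hold for $\mu\le0$, as asked in \cite[Problem~5.2]{EG}. In several variables we prove the following.

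\smallskip\noindent\textit{If $f$ maps the polydisk into a hyperbolic Riemann surface, then any two points of $\cD_\mu(f)$, $\mu\le0$, or of $\Omega_\lambda(f)$, $\lambda\ge1$, are joined by some geodesic lying in that set. On the other hand, if $X$ and $Y$ are bounded convex domains, then $\cD_0(f)$ always contains every geodesic joining two of its points if and only if $\dim X=1$ and $Y$ is biholomorphic to a ball.}
\smallskip

No boundary regularity is assumed here. When $X$ is a ball of dimension at least two, convexity fails for every~$\mu$. It is restored when $k_X$ is multiplied by $2$, and no smaller factor will do.

Section~\ref{S_prelim} contains the auxiliary material. The disk is treated in Sections~\ref{S_dist} and~\ref{S_Phi}, Riemann surfaces in Section~\ref{S_surf}, the polydisk and the ball in Section~\ref{S_poly}, and convex domains in Section~\ref{S_convex}. Section~\ref{S_further} lists what remains open.

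\section{Preliminaries and auxiliary results}\label{S_prelim}
We normalize the Kobayashi distance by $k_\D(z,0)=\log\frac{1+|z|}{1-|z|}$, so that $\D$ has curvature~$-1$. Holomorphic maps do not increase this distance. In the polydisk $\D^n$ it is the maximum of the distances between the coordinates. In the unit ball $\B^m\subset\C^m$,
\begin{equation}\label{E_ball}
1+\cosh k_{\B^m}(z,w)=\frac{2\,|1-\langle z,w\rangle|^2}{(1-|z|^2)(1-|w|^2)}.
\end{equation}
A \textsl{ball quotient} is a complex manifold $Y$ with a holomorphic covering $\pi:\B^m\to Y$. For $m=1$ these are the hyperbolic Riemann surfaces. We have
\begin{equation}\label{E_cover}
k_Y(\pi(z),w_0)=\min\{k_{\B^m}(z,w)\colon\pi(w)=w_0\}.
\end{equation}
See \cite{Ab,JP} for these facts.

A \textsl{geodesic} is an isometric embedding of an interval, and a \textsl{local geodesic} is a curve that is locally one. Following \cite{EG}, we consider four properties of a set $A\subset X$:
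\begin{enumerate}[label=(\roman*)]
\item any two points of $A$ are joined by a local geodesic lying in $A$;
\item any two points of $A$ are joined by a geodesic lying in $A$;
\item $A$ contains all geodesics joining two of its points;
\item $A$ contains all local geodesics joining two of its points.
\end{enumerate}
The empty set has all four. In $\D$ and in $\B^n$ they coincide, and we then call $A$ \textsl{convex}, or \textsl{h-convex} in the case of~$\D$. An h-convex domain is \textsl{strictly} h-convex if no geodesic contains three of its boundary points.

\begin{lemma}\label{L_retract}
Let $X'$ and $Y'$ be holomorphic retracts of $X$ and $Y$. If $\cD_\mu(f)$ satisfies {\rm(ii)} for all holomorphic $f:X\to Y$ and all base points, then the same is true for maps $X'\to Y'$. This also holds with {\rm(iii)} in place of {\rm(ii)}, and with $\Omega_\lambda$ in place of $\cD_\mu$.
\end{lemma}
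\begin{proof}
The inclusions $X'\subset X$ and $Y'\subset Y$ are isometric. Let $g:X\to X'$ be the retraction, let $f:X'\to Y'$, and take $z_0\in X'$, $w_0\in Y'$. Then $\cD_\mu(f\circ g)\cap X'=\cD_\mu(f)$, which gives (iii). Moreover, $g$ maps $\cD_\mu(f\circ g)$ into $\cD_\mu(f)$, and it maps geodesics with endpoints in $X'$ to geodesics. This gives (ii). The proof for $\Omega_\lambda$ is the same.
\end{proof}

\begin{definition}
A function $u$ on an interval is \textsl{sinh-concave} if
\begin{equation}\label{E_three}
u(t)\ge\frac{\sinh(t_2-t)}{\sinh(t_2-t_1)}\,u(t_1)+\frac{\sinh(t-t_1)}{\sinh(t_2-t_1)}\,u(t_2)\quad\text{whenever }t_1<t<t_2 .
\end{equation}
\end{definition}
This classical notion is familiar from comparison geometry; see \cite{Be,AB}. The right-hand side of \eqref{E_three} is the solution of $y''=y$ that agrees with $u$ at $t_1$ and~$t_2$. If $u''\le u$, then $u-y$ has no negative interior minimum, so $u$ is sinh-concave. If $u''<u$, then \eqref{E_three} is strict. Sinh-concavity is preserved by sums, positive multiples, pointwise limits and minima, and it implies that $\{u>0\}$ is an interval.

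A \textsl{profile} is a function $\sigma(t)=k_\D(\gamma(t),a)$, where $\gamma:\R\to\D$ is a geodesic and $a\in\D$. By hyperbolic trigonometry, the profiles are exactly the functions with
$$
\cosh\sigma(t)=A\cosh(t-t_0),\qquad A\ge1,\ t_0\in\R,
$$
and all of them occur for any fixed $\gamma$. Profiles are convex and $1$-Lipschitz, and
\begin{equation}\label{E_profile}
\sigma''=(1-\sigma'^2)\coth\sigma\quad\text{where }\sigma>0 .
\end{equation}
One can prescribe any $\sigma(0)>0$ and $\sigma'(0)\in[-1,1]$. One can also prescribe any $\sigma(0)$ and $\sigma(L)$ with $|\sigma(0)-\sigma(L)|\le L\le\sigma(0)+\sigma(L)$.

For a $C^2$ curve $w(t)$ in $\D$, let $\|w'\|$ be its hyperbolic speed and $\nabla w'$ its covariant acceleration. Let $s=k_\D(w,a)$. The Hessian of $\cosh k_\D(\cdot,a)$ equals this function times the metric, so
\begin{equation}\label{E_hess}
(\cosh s)''=\|w'\|^2\cosh s+\big\langle\nabla w',\grad\cosh k_\D(\cdot,a)\big\rangle,
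\end{equation}
where the gradient has length $\sinh s$.

For $K\ge1$, we call $w$ \textsl{$K$-tame} at $t$ if $\|w'\|\le1$ and $\|\nabla w'\|\le K(1-\|w'\|^2)$ at~$t$. The next lemma rests on Schur's coefficient inequality, which is also the main tool in \cite{EG}.

\begin{lemma}\label{L_tame}
If the curves $z_1,\dots,z_n$ are $K$-tame at $t$ and $f:\D^n\to\D$ is holomorphic, then $f(z_1,\dots,z_n)$ is $K$-tame at~$t$.
\end{lemma}
\begin{proof}
We may assume that $t=0$, $z_j(0)=0$ and $f(0)=0$. Put $x=t/2$ and write $z_j=a_jx+Kb_jx^2+o(x^2)$. The Christoffel symbols vanish at the origin, so $K$-tameness means that $|b_j|\le1-|a_j|^2$. By Schur's theorem, this is exactly the condition for $a_j\zeta+b_j\zeta^2$ to begin the Taylor series of a self-map of~$\D$.

Thus for each $\eta\in\partial\D$ there is a holomorphic $g:\D\to\D^n$ with $g(\zeta)=a\zeta+\eta b\zeta^2+\dots$. We have $f(g(\zeta))=A\zeta+(\eta B+C)\zeta^2+\dots$, where $A=df_0(a)$, $B=df_0(b)$ and $C=\frac12d^2f_0(a,a)$. Since $\eta$ is arbitrary, Schur's inequality gives $|B|+|C|\le1-|A|^2$. Finally, $f(z(t))=Ax+(KB+C)x^2+o(x^2)$ and $|KB+C|\le K(1-|A|^2)$.
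\end{proof}

\section{Level sets defined by the hyperbolic distance}\label{S_dist}
Throughout this section, $Y$ is a ball quotient and $f:\D\to Y$ is holomorphic. We write $r(z):=k_\D(z,z_0)$ and $s(z):=k_Y(f(z),w_0)$.

\begin{theorem}\label{T_conc}
For every geodesic $\gamma$ in $\D$, the function $U:=\cosh(s\circ\gamma)$ is sinh-concave. If $Y=\D$, then $U''=U$ for $f\in\Aut(\D)$, and $U''<U$ otherwise.
\end{theorem}
\begin{proof}
Lifting $f$ and using \eqref{E_cover}, we may assume that $Y=\B^m$. Then $U$ is smooth. After composing with automorphisms, it suffices to compare $U''(0)$ with $U(0)$ when $\gamma(t)=\tanh(t/2)$ and $f(\zeta)=a\zeta+b\zeta^2+\dots$. Write $w=w_0$. For real $x\to0$,
$$
\frac{|1-\langle f(x),w\rangle|^2}{1-|f(x)|^2}=1-2x\re\langle a,w\rangle+x^2\big(|a|^2+|\langle a,w\rangle|^2-2\re\langle b,w\rangle\big)+O(x^3).
$$
As $\gamma(t)=t/2+O(t^3)$, formula \eqref{E_ball} gives, with $\tau:=-\langle w,a\rangle$,
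\begin{align*}
(1-|w|^2)\big(U(0)-U''(0)\big)&=1+|w|^2-|a|^2-|\langle a,w\rangle|^2+2\re\langle b,w\rangle\\
&=\big(1+|\tau|^2-|a|^2-|b+\tau a|^2\big)+|b+\tau a+w|^2 .
\end{align*}
The $H^2$ norm of $(1+\tau\zeta)f(\zeta)=a\zeta+(b+\tau a)\zeta^2+\dots$ is at most that of $1+\tau\zeta$. By Parseval's identity the expression in parentheses is nonnegative, so $U''\le U$.

For $m=1$ we have $|b|\le1-|a|^2$. The quantity above is then at least $(1-|a|^2)(1-|w|)^2$, and it vanishes if $|a|=1$. The last assertion follows.
\end{proof}

\begin{corollary}\label{C_fam}
For $c_1\in\R$ and $c_2,c_3\ge0$, the set $\{\cosh s+c_3>c_1\cosh r+c_2\sinh r\}$ is h-convex. In particular, the following sets are h-convex:
$$
\cD_\mu(f),\ \ \mu\le0;\qquad\Omega_\lambda(f),\ \ \lambda\ge1;\qquad\{\cosh r<\lambda\cosh s\},\ \ \lambda>0 .
$$
\end{corollary}
\begin{proof}
Along a geodesic we have $(\cosh r)''=\cosh r$. If the geodesic misses $z_0$, then \eqref{E_profile} gives $(\sinh r)''=\sinh r+(1-r'^2)/\sinh r>\sinh r$. Hence $-\sinh r$ is sinh-concave on such geodesics, and by continuity on all geodesics. So each term of
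$$
u:=\cosh s+c_3-c_1\cosh r-c_2\sinh r
$$
is sinh-concave. The three families correspond to $(c_1,c_2,c_3)=(\cosh\mu,\sinh|\mu|,0)$, $(1/\lambda,0,1-1/\lambda)$ and $(1/\lambda,0,0)$.
\end{proof}

For $Y=\D$ this also recovers the strict h-convexity proved in \cite{EG}. Indeed, \eqref{E_three} is strict for $u$, so that $u$ has at most two zeros on a geodesic, if $f\notin\Aut(\D)$, or if $c_3>0$, or if $c_2>0$ and the geodesic misses~$z_0$. For a nonempty $\cD_\mu(f)$, the triangle inequality gives $u(z_0)>0$, so $u$ has at most one zero on each ray from~$z_0$.

\begin{remark}
For $Y=\D$, Theorem~\ref{T_conc} has an intrinsic proof of the kind sought in \cite[Problem~5.1]{EG}. A geodesic is $1$-tame, hence so is its image $w=f\circ\gamma$. By \eqref{E_hess},
$$
U''\le\|w'\|^2\cosh s+(1-\|w'\|^2)\sinh s\le U .
$$
We also obtain an affirmative answer to \cite[Problem~5.5]{EG}. The coefficients in \eqref{E_three} do not exceed those of linear interpolation, so $\max\{-u,0\}$ is a geodesically convex function. The sets $\cD_\mu(f)$, $\mu\le0$, and $\Omega_\lambda(f)$, $\lambda>1$, are increasing unions of zero sets of such functions.
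\end{remark}

The next theorem covers arbitrary lower bounds on $s$, radial or not.

\begin{theorem}\label{T_transfer}
Let $E\subset\D\times[0,\infty)$ be such that $(z,x)\in E$ and $x'\ge x$ imply $(z,x')\in E$. If the set $\{z\colon(z,k_\D(z,a))\in E\}$ is h-convex for every $a\in\D$, then $\{z\colon(z,s(z))\in E\}$ is h-convex for all $Y$, $f$ and $w_0$.
\end{theorem}
\begin{proof}
Let $\gamma:[0,L]\to\D$ be a geodesic with endpoints in the latter set, and write $s(t)$ for $s(\gamma(t))$. This function is $1$-Lipschitz. Fix $t\in(0,L)$. It suffices to find a profile $\sigma=k_\D(\gamma(\cdot),a)$ with
$$
\sigma(0)\ge s(0),\qquad\sigma(L)\ge s(L),\qquad\sigma(t)\le s(t),
$$
for then the hypothesis gives $(\gamma(t),\sigma(t))\in E$, and hence $(\gamma(t),s(t))\in E$.

If $s(0)+s(L)\ge L$, take the profile that agrees with $s$ at $0$ and $L$, and apply Theorem~\ref{T_conc}. Otherwise take $\sigma(\tau)=|\tau-t_0|$, where $t_0$ is the point of $[s(0),L-s(L)]$ nearest to~$t$. Then $\sigma(t)=\max\{0,\,s(0)-t,\,s(L)-(L-t)\}\le s(t)$.
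\end{proof}

\section{Level sets defined by a function of the distance}\label{S_Phi}
Let $\Phi:[0,\infty)\to\R$ be strictly increasing and let $\mu\in\R$. We call $(\Phi,\mu)$ \textsl{admissible} if $\cD_{\Phi,\mu}(f)$ is h-convex for every holomorphic $f:\D\to\D$ and all base points.

\begin{theorem}\label{T_Phi}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item The pair $(\Phi,\mu)$ is admissible if and only if $\{t\colon\Phi(\rho(t))-\Phi(\sigma(t))<\mu\}$ is an interval, possibly empty, for all profiles $\rho,\sigma$. In that case $\cD_{\Phi,\mu}(f)$ is h-convex for all holomorphic maps $f$ of $\D$ into ball quotients.
\item Suppose that $\Phi$ is continuous, and that it is $C^2$ with $\Phi'>0$ on $(0,\infty)$. Put $P:=\Phi'\coth$ and $Q:=(\Phi''-P)/\Phi'^2$. Then $(\Phi,\mu)$ is admissible if and only if
\begin{equation}\label{E_crit}
P(r)+q^2Q(r)\ge P(s)+q^2Q(s)
\end{equation}
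for all $r,s>0$ with $\Phi(r)-\Phi(s)=\mu$, and for $q=0$ and $q=\min\{\Phi'(r),\Phi'(s)\}$.
\item The pair $(\Phi,\mu)$ is admissible for all $\mu$ in a neighbourhood of $0$ if and only if $\Phi=c_1\log\cosh+\,c_2$ with $c_1>0$. It is then admissible for all $\mu\in\R$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) assume no regularity of $\Phi$.

\begin{example}
For $\Phi(x)=x$, inequality \eqref{E_crit} reads $(1-q^2)(\coth r-\coth s)\ge0$, which gives $\mu\le0$. For $\Phi(x)=\log(\cosh x+c)$ with $c>-1$, we have $P=\cosh/(\cosh+\,c)$ and $Q=-1$. So this pair is admissible exactly when $c\mu\ge0$. The value $c=1$ corresponds to~$\Omega_\lambda$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T_Phi}]
\textsc{Part} (a). The stated condition says that $\cD_{\Phi,\mu}(f)$ is h-convex for all $f\in\Aut(\D)$ and all base points. Now apply Theorem~\ref{T_transfer}.

\smallskip\noindent\textsc{Part} (b). Since \eqref{E_crit} is affine in $q^2$, we may let $q$ range over $|q|\le\min\{\Phi'(r),\Phi'(s)\}$. By \eqref{E_profile}, a profile satisfies $(\Phi\circ\rho)''=P(\rho)+\big((\Phi\circ\rho)'\big)^2Q(\rho)$ where it is positive. Write $u:=\Phi\circ\rho-\Phi\circ\sigma$.

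If \eqref{E_crit} fails at $(r,s,q)$, choose profiles with $\rho(0)=r$, $\rho'(0)=q/\Phi'(r)$, $\sigma(0)=s$ and $\sigma'(0)=q/\Phi'(s)$. Then $u(0)=\mu$, $u'(0)=0$ and $u''(0)<0$. So $\{u<\mu\}$ is not an interval.

Conversely, assume \eqref{E_crit}. Suppose that $u<\mu$ at the endpoints of a compact interval $I$, but not throughout~$I$. Write $\cosh\rho=B\cosh(t-t_1)$ and $\cosh\sigma=A\cosh(t-t_2)$. Increasing $B$ slightly, we achieve $\rho>0$ and $\max_Iu>\mu$, while keeping $u<\mu$ at the endpoints.

Next we increase $A$, which decreases $u$. Since $\rho$ attains its maximum over $I$ at an endpoint, $\max_Iu<\mu$ for large~$A$. Hence $\max_Iu=\mu$ for some $A>1$. Now $\rho$ and $\sigma$ are positive, and $Z:=\{t\in I\colon u(t)=\mu\}$ is a nonempty closed set in the interior of~$I$. We obtain a contradiction by showing that $Z$ is open.

Let $t_*\in Z$. Near $\rho(t_*)$, the function $\psi(r):=\Phi^{-1}(\Phi(r)-\mu)$ is positive and $C^2$, with $\psi'>0$. Near $t_*$, the function $v:=\sigma-\psi\circ\rho$ is nonnegative, and $v(t_*)=0$. By \eqref{E_profile}, $v''=H(\rho,\sigma,\rho',\sigma')$, where
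$$
H(r,s,p,\tilde p):=(1-\tilde p^2)\coth s-p^2\psi''(r)-(1-p^2)\psi'(r)\coth r .
$$
For $s=\psi(r)$ and $q=\Phi'(r)p$ we compute
$$
\Phi'(s)\,H\big(r,s,p,\psi'(r)p\big)=P(s)+q^2Q(s)-P(r)-q^2Q(r).
$$
This is nonpositive when $|p|\le\min\{1,1/\psi'(r)\}$. Let $p$ be the number in this range, for $r=\rho(t)$, that is nearest to $\rho'(t)$. We have $|\rho'|\le1$ and $|\psi'(\rho)\rho'|=|\sigma'-v'|\le1+|v'|$. Therefore
$$
|p-\rho'|\le|v'|/\psi'(\rho)\quad\text{and}\quad|\psi'(\rho)p-\sigma'|\le2|v'| .
$$
Since $H$ is locally Lipschitz in its last three arguments, it follows that $v''\le C(v+|v'|)$ near~$t_*$. By the strong maximum principle for operators with bounded coefficients \cite[Chapter~1, Theorem~3]{PW}, $v$ vanishes near~$t_*$. Thus $Z$ is open.

\smallskip\noindent\textsc{Part} (c). Sufficiency is contained in Corollary~\ref{C_fam}. Assume admissibility for $|\mu|<\varepsilon$, and put $\Psi(x):=\Phi(\arcosh e^x)$ for $x\ge0$. Apply (a) to the profiles with $\cosh\rho=e^x\cosh t$ and $\cosh\sigma=e^y\cosh t$. The resulting interval is symmetric, so it contains $0$ if it is nonempty. Thus for $x,y,\tau\ge0$ and $|\mu|<\varepsilon$,
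$$
\Psi(x+\tau)-\Psi(y+\tau)<\mu\quad\Longrightarrow\quad\Psi(x)-\Psi(y)<\mu .
$$
Interchanging $x$ and $y$, we see that these two differences are equal whenever the first has modulus less than~$\varepsilon$.

Let $N>0$ be a point of continuity of $\Psi$. For all small $\eta\ge0$ and all $y\in[0,N]$ we get $\Psi(y+\eta)-\Psi(y)=\Psi(N+\eta)-\Psi(N)$. This common value is additive and monotone in $\eta$, hence linear. So $\Psi$ is affine on $[0,N]$, and $N$ can be taken arbitrarily large.
\end{proof}

\section{Level sets on Riemann surfaces}\label{S_surf}

\begin{theorem}\label{T_surf}
Let $X$ be a hyperbolic Riemann surface and $Y$ a ball quotient. Fix $z_0\in X$ and $w_0\in Y$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\mu\le0$, then $\cD_\mu(f)$ satisfies {\rm(i)} for every holomorphic $f:X\to Y$.
\item Suppose that $X$ and $Y$ are not compact, as is the case for plane domains. Then each of {\rm(ii)}, {\rm(iii)}, {\rm(iv)} holds for all the sets $\cD_\mu(f)$ if and only if $\mu\le0$ and $X$ is simply connected.
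\end{enumerate}
\end{theorem}

For $\mu>0$, the validity of (i) depends on the surfaces. The proof below shows that it fails when $X$ is simply connected. It holds for $X=\C\setminus\{0,1\}$ and $Y=\D$, since all the sets $\cD_\mu(f)$ are then metric balls.

\begin{proof}
Let $\pi:\D\to X$ be a covering with $\pi(0)=z_0$. By \eqref{E_cover}, $\cD_\mu(f)$ is the image under $\pi$ of the set $\cD_\mu(f\circ\pi)$ with base point~$0$. For $\mu\le0$ the latter set is h-convex by Corollary~\ref{C_fam}. This proves (a) and the sufficiency in (b).

Let $X=\D$ and $\mu>0$. The covering $\B^m\to Y$ provides an isometric holomorphic embedding of a small hyperbolic disk around $w_0$. Hence, for any $a\in\D$, there is $f:\D\to Y$ with $k_Y(f(z),w_0)=k_\D(z,a)$ whenever $k_\D(z,a)<\delta$, where $\delta>0$ is independent of~$a$. Fix $s_0\in(0,\delta)$. Choose $a$ and a geodesic so that the profiles $\rho$ of $z_0$ and $\sigma$ of $a$ attain their minima $s_0+\mu$ and $s_0$ at $t=0$. By \eqref{E_profile}, $\rho-\sigma$ has a strict local maximum at $0$, equal to~$\mu$. So (i) fails.

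Finally, suppose that $X$ is not simply connected, and let $\mu\in\R$. The Dirichlet polygon $\{\zeta\colon k_\D(\zeta,0)=k_X(\pi(\zeta),z_0)\}$ is convex and unbounded, and its complement contains a half-plane. So it has a boundary point $\zeta$ with $R:=k_\D(\zeta,0)>|\mu|$. There is $a\in\pi^{-1}(z_0)\setminus\{0\}$ with $k_\D(\zeta,a)=R$.

Let $v_0\ne v_a$ be the unit vectors at $\zeta$ pointing to $0$ and to $a$. Consider a short geodesic arc through $\zeta$ with direction $v_0-v_a$. Moving forward along it decreases the distance to $0$, and moving backward decreases the distance to~$a$. Its projection is the only geodesic in $X$ joining its endpoints. These endpoints lie in the ball $\{k_X(\cdot,z_0)<R\}$, while $\pi(\zeta)$ does not. Since $Y$ is complete and not compact, this ball equals $\cD_\mu(f)$ for a suitable constant~$f$. So (ii) fails.
\end{proof}

\section{Level sets in the polydisk and in the ball}\label{S_poly}

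\begin{theorem}\label{T_poly}
Let $Y$ be a hyperbolic Riemann surface and let $f:\D^n\to Y$ be holomorphic. Then $\cD_\mu(f)$ for $\mu\le0$, and $\Omega_\lambda(f)$ for $\lambda\ge1$, satisfy {\rm(ii)} for all base points.
\end{theorem}

The ranges of $\mu$ and $\lambda$ are sharp, by Lemma~\ref{L_retract} and the case $n=1$. For $n\ge2$, property (ii) cannot be replaced by (iii); see Theorem~\ref{T_rigid}. Nor can $Y$ be replaced by a ball, as we now show.

\begin{example}
Let $f:\D^2\to\B^2$ be given by $f(z)=z/\sqrt2$, with $z_0=0$ and $w_0=f(2\varepsilon,-\varepsilon)$. Uniformly for bounded $y\in\C^2$, as $\varepsilon\to0$,
$$
k_{\B^2}(f(\varepsilon y),w_0)^2-k_{\D^2}(\varepsilon y,0)^2=2\varepsilon^2N(y)+o(\varepsilon^2),
$$
where $N(y):=|y_1-2|^2+|y_2+1|^2-2\max_j|y_j|^2$. Since $N(3\pm4i,5)=3$, the points $\varepsilon(3\pm4i,5)$ belong to $\cD_0(f)$. The midpoint $\varepsilon y$ of any geodesic joining them has $y_1=3+o(1)$ and bounded~$y_2$. But $N(3,y_2)\le-1$ for all~$y_2$. So (ii) fails for small~$\varepsilon$.
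\end{example}

The geodesics in Theorem~\ref{T_poly} are obtained by bending the coordinates that move slowly.

\begin{lemma}\label{L_bend}
Let $R$ be a profile that is positive on $[0,L]$. Let $x,x',a\in\D$ satisfy $k_\D(x,x')\le L$, $k_\D(x,a)\le R(0)$ and $k_\D(x',a)\le R(L)$. Then there is a $C^2$ curve $z:[0,L]\to\D$ from $x$ to $x'$ which, at each $t$, is $\coth R(t)$-tame and satisfies $k_\D(z(t),a)\le R(t)$.
\end{lemma}
\begin{proof}
Put $r=k_\D(\cdot,a)$ and consider the equation
$$
\nabla z'=(1-\|z'\|^2)\,\beta(t,z),\qquad\beta(t,\cdot):=\frac{\coth R(t)}{\max\{\sinh r,\sinh R(t)\}}\,\grad\cosh r .
$$
The field $\beta$ is locally Lipschitz and $\|\beta\|\le\coth R$. Along a solution,
$$
(1-\|z'\|^2)'=-2\langle\beta,z'\rangle\,(1-\|z'\|^2).
$$
Hence a solution with $z(0)=x$ and initial velocity $v$, $\|v\|\le1$, has speed at most~$1$. It therefore exists on $[0,L]$ and is $\coth R$-tame. If $\|v\|=1$, it is a geodesic.

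Thus $v\mapsto z(L)$ maps the closed unit disk of the tangent plane continuously into the closed hyperbolic disk of radius $L$ about~$x$. It restricts to a homeomorphism between the boundary circles, so it is onto. Choose $v$ with $z(L)=x'$.

At points where $r(z(t))>R(t)$, formula \eqref{E_hess} gives
$$
(\cosh r)''=\|z'\|^2\cosh r+(1-\|z'\|^2)\coth R\,\sinh r\ge\cosh r .
$$
So $\cosh r-\cosh R$ has no positive interior maximum. It is nonpositive at the endpoints, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_poly}]
Let $x\ne x'$ belong to the set in question and put $L=k_{\D^n}(x,x')$. Choose $\varepsilon>0$ so small that the defining inequality at $x$ and $x'$ remains true when the distance to $z_0$ is increased by~$\varepsilon$. Take the profile $R$ with
$$
R(0)=k_{\D^n}(x,z_0)+\varepsilon,\qquad R(L)=k_{\D^n}(x',z_0)+\varepsilon .
$$
It is positive on $[0,L]$, because $R(0)+R(L)>L$. Applying Lemma~\ref{L_bend} in each coordinate, we get a curve $z$ from $x$ to $x'$ with $k_{\D^n}(z(t),z_0)\le R(t)$. This curve is $1$-Lipschitz on $[0,L]$, hence a geodesic.

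Lift $f$ to $F:\D^n\to\D$, and let $a$ be any lift of $w_0$. Put $w=F\circ z$ and $s=k_\D(w,a)$. By \eqref{E_cover}, the defining inequality holds at $t=0$ and $t=L$ with $R$ and $s$ in place of the two distances. It suffices to prove that it holds in this form on all of $[0,L]$.

By Lemma~\ref{L_tame} and \eqref{E_hess},
$$
(\cosh s)''\le\|w'\|^2\cosh s+(1-\|w'\|^2)\coth R\,\sinh s .
$$
Since $|s'|\le\|w'\|\le1$, it follows that
\begin{align}
(\cosh s)''&\le\cosh s&&\text{where }s\le R,\label{E_low}\\
s''&\le(1-s'^2)\coth R&&\text{where }s\ge R.\label{E_high}
\end{align}

\smallskip\noindent\textsc{The sets $\cD_\mu(f)$.} Here $d:=s-R>-\mu\ge0$ at the endpoints. By \eqref{E_low}, $\cosh s-\cosh R$ has no negative interior minimum, so $s\ge R$ throughout. Now \eqref{E_high} and \eqref{E_profile} give $d''+bd'\le0$, where $b:=(s'+R')\coth R$. Thus $d'\exp(\int b)$ is nonincreasing, and $d$ attains its minimum at an endpoint. Hence $d>-\mu$ on $[0,L]$.

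\smallskip\noindent\textsc{The sets $\Omega_\lambda(f)$.} Since $\Omega_1=\cD_0$, we may take $\lambda>1$. The function $u:=\lambda(1+\cosh s)-(1+\cosh R)$ is positive at the endpoints. Wherever $u\le0$ we have $s\le R$, and \eqref{E_low} gives $u''\le u-(\lambda-1)<0$. So $u$ has no nonpositive interior minimum, and $u>0$ on $[0,L]$.
\end{proof}

The ball behaves differently.

\begin{theorem}\label{T_ball}
Let $n\ge2$, $\alpha>0$ and $\mu\in\R$. The set
$$
\{z\in\B^n\colon\alpha\,k_{\B^n}(z,z_0)-k_\D(f(z),w_0)<\mu\}
$$
is convex for all holomorphic $f:\B^n\to\D$ and all base points if and only if $\alpha\ge2$ and $\mu\le0$. In that case $\D$ may be replaced by any ball quotient.
\end{theorem}
\begin{proof}
We may take $z_0=0$. Up to a unitary map, every geodesic of $\B^n$ is the image of a geodesic of $\D$ under an isometric embedding
$$
\varphi(\zeta)=\big(\sqrt{1-b^2}\,\zeta,\,b,\,0,\dots,0\big),\qquad 0\le b<1 .
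$$
By \eqref{E_ball}, the distance $r(t)$ from the origin along it satisfies
$$
\cosh\frac r2=\frac{V}{\sqrt{2(1-b^2)}},\qquad V(t):=\sqrt{1+B\cosh(t-t_0)},\quad B\ge1 .
$$
Differentiation gives $4V''=V+(B^2-1)/V^3$. Therefore, where $r>0$,
\begin{equation}\label{E_ballhess}
r''\ge\tfrac12(1-r'^2)\coth(r/2),\quad\text{with equality if }B=1 .
\end{equation}

Let $\alpha\ge2$ and $\mu\le0$, and put $h:=\alpha r-\mu$. On a geodesic missing the origin,
$$
h''\ge(1-r'^2)\coth(r/2)\ge(1-h'^2)\coth h,
$$
that is, $(\cosh h)''\ge\cosh h$. By continuity, $-\cosh h$ is sinh-concave on every geodesic. Applying Theorem~\ref{T_conc} to $f\circ\varphi$, we see that $\cosh k_Y(f(\cdot),w_0)-\cosh h$ is sinh-concave as well. This proves convexity.

Now let $\alpha<2$ or $\mu>0$. There is $r_0>0$ such that $s_0:=\alpha r_0-\mu>0$ and $\frac\alpha2\coth(r_0/2)<\coth s_0$. Indeed, take $r_0$ large in the first case and close to $\mu/\alpha$ in the second. Put $b=\tanh(r_0/2)$ and use the geodesic $\varphi(\tanh(t/2))$, for which $B=1$.

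An automorphism of $\B^n$ carries $\varphi(\D)$ onto a coordinate disk, so there is $f:\B^n\to\D$ with $f\circ\varphi=\id$. Choose $w_0=i\tanh(s_0/2)$, whose profile $\sigma$ attains its minimum $s_0$ at $t=0$. By \eqref{E_profile} and \eqref{E_ballhess}, $\alpha r-\sigma$ has a strict local maximum at $0$, equal to~$\mu$. So convexity fails.
\end{proof}

\section{Level sets in convex domains}\label{S_convex}

\begin{theorem}\label{T_rigid}
For bounded convex domains $X\subset\C^n$ and $Y\subset\C^m$, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\cD_\mu(f)$ satisfies {\rm(iii)} for all $\mu\le0$, all holomorphic $f:X\to Y$ and all base points;
\item the same holds for $\mu=0$;
\item $n=1$ and $Y$ is biholomorphic to $\B^m$.
\end{enumerate}
If {\rm(b)} holds with {\rm(ii)} in place of {\rm(iii)}, then $Y$ is still biholomorphic to $\B^m$.
\end{theorem}

We use Lempert's theorem \cite{Le}; see also \cite[Section~2.6]{Ab} and \cite[Chapter~11]{JP}. It states that on a bounded convex domain $X$, the Kobayashi distance and the Kobayashi metric $\kappa$ are given by
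$$
k_X(z,w)=\sup_gk_\D(g(z),g(w)),\qquad\kappa(z;v)=\sup_g\frac{2|dg_z(v)|}{1-|g(z)|^2},
$$
where $g$ ranges over the holomorphic maps $X\to\D$. Moreover, whenever $\kappa(p;v)=2$, there are holomorphic maps
\begin{equation}\label{E_lempert}
\varphi:\D\to X,\quad g:X\to\D\quad\text{with}\quad g\circ\varphi=\id,\quad\varphi(0)=p,\quad\varphi'(0)=v .
\end{equation}
In the suprema we may require $g$ to vanish at a fixed point. The Cauchy estimates then show that $\kappa$ is locally Lipschitz and that
\begin{equation}\label{E_small}
k_X\big(p+\varepsilon x+o(\varepsilon),\,p+\varepsilon y\big)=\varepsilon\,\kappa(p;x-y)+o(\varepsilon),\qquad\varepsilon\to0^+ .
\end{equation}

For smooth metrics, the next lemma goes back to Wong~\cite{Wo} and Stanton~\cite{St}; see also~\cite{DWW}. We need it without any regularity assumption, so we include a proof.

\begin{lemma}\label{L_herm}
Let $X\subset\C^n$ be a bounded convex domain. If $\kappa(p;\cdot)$ is a Hermitian norm for each $p\in X$, then $X$ is biholomorphic to~$\B^n$.
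\end{lemma}
\begin{proof}
Write $\kappa(z;v)^2=4H_z(v,v)$, where $H_z(v,w)=\sum H_{j\bar k}(z)v_j\overline{w_k}$. The coefficients are locally Lipschitz. Let $H_p(v,v)=1$ and take $\varphi,g$ as in \eqref{E_lempert}. The Hermitian form $H_z-|dg_z|^2/(1-|g(z)|^2)^2$ is positive semidefinite, and at $z=\varphi(\zeta)$ it vanishes on $\varphi'(\zeta)$. Hence
\begin{equation}\label{E_dual}
H_{\varphi(\zeta)}\big(w,\varphi'(\zeta)\big)=\frac{dg_{\varphi(\zeta)}(w)}{(1-|\zeta|^2)^2}\qquad\text{for all }w\in\C^n,\ \zeta\in\D .
\end{equation}
Below, $\partial_w=\sum w_j\,\partial/\partial z_j$ and $\bar\partial_w$ is its conjugate.

\smallskip\noindent\textsc{Step 1: $H$ is K\"ahler.} Suppose that $H$ is differentiable at~$p$. The function
$$
z\mapsto H_z(v,v)-|dg_z(v)|^2/(1-|g(z)|^2)^2
$$
has a minimum at $p$, so $(\partial_wH)_p(v,v)=d^2g_p(w,v)$. Applying $\partial/\partial\zeta$ to \eqref{E_dual} at $0$ gives $(\partial_vH)_p(w,v)=d^2g_p(v,w)$. Comparing the two and polarizing in $v$, we get $\partial_iH_{j\bar k}=\partial_jH_{i\bar k}$ almost everywhere, and hence in the sense of distributions.

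\smallskip\noindent\textsc{Step 2: second derivatives.} Since $X$ is bounded, we have $\varphi(\zeta)=p+\zeta v+O(|\zeta|^2)$ and $\varphi'(\zeta)=v+\zeta\varphi''(0)+O(|\zeta|^2)$, uniformly in $v$ and locally uniformly in~$p$. As $H$ is locally Lipschitz, \eqref{E_dual} with $w=\varphi'(\zeta)$ yields
$$
H_{p+\zeta v}(v,v)+2\re\big\{\zeta H_p(\varphi''(0),v)\big\}=H_p(v,v)+O(|\zeta|^2).
$$
Adding this for $\zeta$ and $-\zeta$, we find that the second difference quotients of $z\mapsto H_z(v,v)$ in the directions $v$ and $iv$ are locally bounded. Thus $\partial_v\bar\partial_vH(v,v)\in L^\infty_{\rm loc}$ for each fixed $v\in\C^n$.

By Step~1, $\partial_i\bar\partial_lH_{j\bar k}$ is symmetric in $i,j$ and in $k,l$. Polarization therefore shows that all these derivatives are locally bounded, and in particular so is $\Delta H_{j\bar k}$. By elliptic regularity \cite[Chapter~9]{GT}, $H\in W^{2,q}_{\rm loc}$ for all $q<\infty$. Consequently $H\in C^{1,\delta}_{\rm loc}$ for all $\delta<1$, and its first derivatives are differentiable almost everywhere.

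\smallskip\noindent\textsc{Step 3: curvature.} Define $\Gamma$ by $H(\Gamma(v,v'),w)=(\partial_vH)(v',w)$. It is symmetric by Step~1. Applying $\partial/\partial\bar\zeta$ to \eqref{E_dual} and conjugating, we obtain
$$
\varphi''+\Gamma_\varphi(\varphi',\varphi')=\frac{2\bar\zeta}{1-|\zeta|^2}\,\varphi' .
$$
If $\Gamma$ is differentiable at $p$, a further application of $\partial/\partial\bar\zeta$ at $0$ gives $(\bar\partial_v\Gamma)_p(v,v)=2H_p(v,v)\,v$. By polarization,
\begin{equation}\label{E_curv}
\bar\partial_l\Gamma^k_{ij}=\delta^k_iH_{j\bar l}+\delta^k_jH_{i\bar l}\quad\text{almost everywhere.}
\end{equation}
This expresses $\Delta H_{j\bar k}$ as a smooth function of $H$ and its first derivatives. Schauder theory \cite[Chapter~6]{GT} then shows that $H$ is smooth, and \eqref{E_curv} says that its holomorphic sectional curvature is a negative constant. The domain $X$ is simply connected, and $H$ is complete because $k_X$ is. By the classification of complex space forms \cite[Chapter~IX, Theorem~7.9]{KN}, $X$ is biholomorphic to~$\B^n$.
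\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_rigid}]
Corollary~\ref{C_fam} gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. By \eqref{E_lempert}, $\D$ is a holomorphic retract of both $X$ and~$Y$. In view of Lemma~\ref{L_retract}, it remains to treat maps $\D\to Y$ and maps $X\to\D$, with $\mu=0$.

We begin with a construction valid in any bounded convex domain that is not biholomorphic to a ball. By Lemma~\ref{L_herm} and the Jordan--von Neumann theorem, there is a point $p$ such that, for the norm $\|\cdot\|=\kappa(p;\cdot)$, the quantity
$$
\delta(x,a):=\|x+a\|^2+\|x-a\|^2-2\|x\|^2-2\|a\|^2
$$
is not identically zero. It takes both signs, since $\delta(x+a,x-a)=-2\delta(x,a)$. Fix $x$ and $a$ with $\|a\|=1$ and with $\delta(x,a)$ of a prescribed sign. By the triangle inequality there is $\xi\in\C$ with $|\xi\pm1|=\|x\pm a\|$, and then $2(|\xi|^2-\|x\|^2)=\delta(x,a)$.

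Take $\varphi,g$ as in \eqref{E_lempert} with $v=2a$, and put $\gamma(t)=\tanh(t/2)$. By \eqref{E_small}, for fixed $t\in\R$ and $\xi\in\C$,
\begin{equation}\label{E_two}
\begin{aligned}
k\big(\varphi(\gamma(\varepsilon t)),\,p-\varepsilon x\big)&=\varepsilon\|x+ta\|+o(\varepsilon),\\
k_\D\big(\gamma(\varepsilon t),\,-\varepsilon\xi/2\big)&=\varepsilon|\xi+t|+o(\varepsilon).
\end{aligned}
\end{equation}

\smallskip\noindent\textsc{The target.} Suppose that $Y$ is not biholomorphic to a ball. Apply the construction in $Y$ with $\delta(x,a)>0$, so that $|\xi|>\|x\|$. Then $\xi\notin[-1,1]$, since otherwise $2|\xi|=\big|\|x+a\|-\|x-a\|\big|\le2\|x\|$. Moving $\xi$ slightly towards the nearest point of $[-1,1]$, we achieve
$$
|\xi\pm1|<\|x\pm a\|,\qquad|\xi|>\|x\| .
$$
Take $f=\varphi$, $z_0=-\varepsilon\xi/2$ and $w_0=p-\varepsilon x$. By \eqref{E_two}, for small $\varepsilon$ the set $\cD_0(f)$ contains $\gamma(\pm\varepsilon)$ but not $\gamma(0)$. It is therefore not h-convex. This proves that $Y$ is biholomorphic to a ball, both under (b) and under the weaker hypothesis with (ii).

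\smallskip\noindent\textsc{The source.} Assume (b), and suppose that $X$ is not biholomorphic to a ball. Apply the construction in $X$ with $\delta(x,a)<0$. Moving $\xi$ slightly away from the real axis, we achieve
$$
|\xi\pm1|>\|x\pm a\|,\qquad|\xi|<\|x\| .
$$
Take $f=g$, $z_0=p-\varepsilon x$ and $w_0=-\varepsilon\xi/2$. By \eqref{E_two}, for small $\varepsilon$ the set $\cD_0(f)$ contains $\varphi(\gamma(\pm\varepsilon))$ but not $\varphi(\gamma(0))$. This contradicts (iii). Hence $X$ is biholomorphic to $\B^n$, and Theorem~\ref{T_ball} with $\alpha=1$ forces $n=1$.
\end{proof}

\section{Concluding remarks and open questions}\label{S_further}
The proof of Theorem~\ref{T_rigid} uses arbitrarily small distances from the base points, so it does not apply to a single negative value of~$\mu$.

\begin{problem}
Fix $\mu<0$. If $\cD_\mu(f)$ satisfies (iii) for all $f:X\to Y$ and all base points, where $X$ and $Y$ are bounded convex domains, must $X$ be one-dimensional and $Y$ biholomorphic to a ball?
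\end{problem}

For property (ii), our results settle the case $\mu=0$ whenever each of $X$ and $Y$ is a ball or a polydisk. The property always holds exactly when $X=\D$ and $Y$ is a ball, or $X$ is a polydisk and $Y=\D$. We do not have a description of all admissible sources. By Lemma~\ref{L_retract} and Theorem~\ref{T_ball}, none of them has $\B^2$ as a holomorphic retract.

\begin{problem}
For which bounded convex domains $X$ does $\cD_0(f)$ satisfy (ii) for all $f:X\to\D$ and all base points? Is the three-dimensional Lie ball one of them?
\end{problem}

Finally, we have not addressed \cite[Problem~5.3]{EG}, which concerns level sets defined by the hyperbolic densities of general plane domains.

\end{document}
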